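\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}

\begin{document}

\title[Specht modules in blocks of a given weight]{On the composition and Loewy lengths of Specht modules in blocks of a given weight}
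\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ have characteristic $p\geq 5$. We show that a Specht module in any weight 3 block of any $F\Sigma_n$ has at most 14 composition factors. Its Loewy length is at most 4, with equality exactly when its partition is $p$-regular and $p$-restricted. For $p$-regular partitions we find the radical series and show that the second layer is given by the $\Ext^1$-quiver. This extends results of Rosas from the principal block of $F\Sigma_{3p}$ to all weight 3 blocks. In arbitrary weight $w$ we prove that a Specht module for a Hecke algebra at a complex root of unity, of any order, has at most $2^w w!$ composition factors, and that no such bound can be smaller than the Catalan number $C_{w+1}$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{R}, Rosas studies the Specht modules in the principal block of $F\Sigma_{3p}$. He bounds their composition length by 14 and their Loewy length by 4, shows that Loewy length 4 singles out the partitions that are $p$-regular and $p$-restricted, and identifies the second radical layer. The proofs rely on the $\Ext^1$-quiver of that one block, and the paper ends by asking whether the results hold in the other blocks of weight 3.

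We write $\Sigma_n$ for the symmetric group and $F$ for a field of characteristic $p\geq5$. Our aim is to answer these questions and to bound composition lengths in every weight.

In weights 0, 1 and 2 the largest composition lengths are 1, 2 and 5, and the Loewy structures are known \cite{S,CT}. In weight 3 the decomposition numbers are at most one \cite{F3}, the quiver is bipartite \cite{FT}, and the projective indecomposable modules have Loewy length 7 \cite{T}. For general weight, Chuang, Miyachi and Tan \cite{CMT} give closed formulas for a large family of columns of the $v$-decomposition matrix. A composition length is the sum of a whole row, so the remaining columns must be controlled too.

We prove three results. The first is that every Specht module in every weight 3 block has at most 14 composition factors (Theorem \ref{thm:14}).

The second concerns Loewy structure in all weight 3 blocks (Theorem \ref{thm:loewy}). The Loewy length of $S^\lambda$ is at most 4, and it is 4 if and only if $\lambda$ is $p$-regular and $p$-restricted. Only the `if' direction is given in this generality in \cite{R}. We also describe the radical layers for $p$-regular $\lambda$, and prove the formula of Kleshchev and Sheth \cite{KS} for $\Ext^1$ with no condition on the number of parts. The vanishing of $\Ext^1(D^\lambda,D^{m(\lambda')})$ turns out to hold in every weight $w\geq 3$ (Corollary \ref{cor:mull}).

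The third result holds for all $w$. Let $\ell_{\max}(w)$ be the supremum of the composition lengths of the weight $w$ Specht modules for Hecke algebras of symmetric groups at complex roots of unity, of all orders $e\geq2$. Theorems \ref{thm:upper} and \ref{thm:lower} give
$$C_{w+1}=\frac{1}{w+2}\binom{2w+2}{w+1}\ \leq\ \ell_{\max}(w)\ \leq\ 2^w\,w!.$$
The upper bound also applies to each block of $F\Sigma_n$ whose adjustment matrix is trivial.

Our approach to composition lengths avoids induction through Scopes pairs. We write a partition of weight $w$ as an alternating sum of $2^w$ semisimple complexes, each pushed forward from a vector bundle on the flag variety of $\C^w$, and show that the $v$-decomposition numbers are the resulting multiplicities. These complexes, their indexing by loadings, and the associated standard objects come from Webster's weighted KLR algebras \cite{W1,W2}, for the framed Jordan quiver. The link with decomposition numbers is suggested by the level-rank Koszul duality predicted by Chuang and Miyachi (see \cite{SVV,W2}). We do not use that duality, and prove the numerical statement we need directly.

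Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:load} introduces loadings, and Section \ref{sec:dec} relates them to decomposition numbers. Section \ref{sec:loewy}, which is independent of these two, treats Loewy structure. Section \ref{sec:comp} proves the bounds on composition lengths, and Section \ref{sec:conc} states what remains open.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{J} for the modules $S^\lambda$ and $D^\mu$, and write $m$ for the Mullineux map. Let $v$ be an indeterminate and put $t=-v$. A rational function is \emph{bar-invariant} if it is fixed by $v\mapsto v^{-1}$. Balanced quantum integers are written $[k]_v$ or $[k]_t$.

\subsection{The abacus and $v$-decomposition numbers}
Fix $e\geq2$. We display $\lambda$ on an abacus with $e$ runners by placing beads at the integers $\lambda_k-k+1$, $k\geq1$. The Fock space is the $\Q(v)$-space with basis the partitions, which is orthonormal for a bilinear form $(\ ,\ )$. For $i\in\Z/e\Z$ put $f_i\lambda=\sum v^{N}\nu$. Here $\nu$ arises by moving a bead from a position $b\equiv i$ to an empty position $b+1$, and $N$ is the number of beads on runner $i$ after $b$ minus the number on runner $i+1$ after $b+1$.

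Call a vector \emph{symmetric} if it is a combination of the vectors $f_{i_n}\cdots f_{i_1}\emptyset$ with bar-invariant coefficients.

\begin{prop}[\cite{LLT}; see \cite{BK} for positivity]\label{prop:LLT}\leavevmode
\begin{enumerate}
\item A symmetric vector in $\mu+\sum_\lambda v\Z[v]\lambda$ exists if and only if $\mu$ is $e$-regular. It is then unique, and is written $G(\mu)=\sum_\lambda d_{\lambda\mu}(v)\lambda$.
\item $d_{\lambda\mu}(v)\in\N[v]$, and it is zero unless $\mu\unrhd\lambda$ and $\lambda,\mu$ have the same $e$-core.
\item In weight $w$ we have $d_{\lambda' m(\mu)}(v)=v^w d_{\lambda\mu}(v^{-1})$.
\end{enumerate}
\end{prop}

Put $\ell_\lambda(v)=\sum_\mu d_{\lambda\mu}(v)$, summing over $e$-regular $\mu$. Then
\begin{equation}\label{eq:sym}
\ell_{\lambda'}(v)=v^w\ell_\lambda(v^{-1}).
\end{equation}
So $\ell_\lambda$ has degree at most $w$. Its constant term is 1 if $\lambda$ is $e$-regular and 0 otherwise. Its coefficient of $v^w$ is 1 if $\lambda$ is $e$-restricted and 0 otherwise.

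\subsection{Results from the modular representation theory of $\Sigma_n$}
By Ariki's theorem \cite{A}, $\ell_\lambda(1)$ is the composition length of the Specht module labelled $\lambda$ for the Hecke algebra at a primitive complex $e$th root of unity. Taking $e=p$, the theory of adjustment matrices gives $[S^\lambda:D^\mu]\geq d_{\lambda\mu}(1)$ for $F\Sigma_n$. We call a block of $F\Sigma_n$ a \emph{James block} if equality holds throughout the block.

\begin{prop}[\cite{Ri,F3,F4}]\label{prop:james}
Every block of weight at most 4 is a James block. In weight 3 all decomposition numbers are 0 or 1.
\end{prop}

\begin{prop}[\cite{BK,BKW,HM}]\label{prop:graded}
A James block of weight $w$ is $\Z$-graded, and its Specht and simple modules have graded lifts with $D^\mu$ self-dual and $[S^\lambda:D^\mu]_v=d_{\lambda\mu}(v)$. The graded Cartan numbers are $c_{\lambda\mu}(v)=\sum_\nu d_{\nu\lambda}(v)d_{\nu\mu}(v)$, and $c_{\lambda\mu}(v)=v^{2w}c_{\lambda\mu}(v^{-1})$.
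\end{prop}

The cited papers use conjugate labels, and twisting by the sign representation gives ours. We write $\langle k\rangle$ for the shift that raises degrees by $k$.

\begin{prop}\label{prop:ext}
Let $\lambda$ and $\mu$ be $p$-regular partitions in a block of weight $w$.
\begin{enumerate}
\item (\cite{S,MR}; see also \cite{T}) If $w=2$ or $3$ then $\dim\Ext^1(D^\lambda,D^\mu)\leq1$.
\item (\cite{FT}, with the parity theorem of \cite{T}) If $w=3$ and $\Ext^1(D^\lambda,D^\mu)\neq0$ then $c_{\lambda\mu}(v)$ involves only odd powers of $v$.
\item (\cite{BU}) If $w\geq3$ then the heart $\rad P/\operatorname{soc}P$ of each projective indecomposable module $P$ in the block is indecomposable.
\end{enumerate}
\end{prop}

Let $\Res_i^{(k)}$ and $\Ind_i^{(k)}$ be the graded divided powers of $i$-restriction and $i$-induction. They are exact, commute with duality, and are biadjoint up to shifts that depend only on $i$, $k$ and the block. They induce an action of $U_v(\mathfrak{sl}_2)$ on Grothendieck groups. For simple $D$, let $\varepsilon_i(D)$ and $\varphi_i(D)$ be the largest $k$ with $\Res_i^{(k)}D\neq0$ and $\Ind_i^{(k)}D\neq0$, respectively. The difference $\varphi_i-\varepsilon_i$ is constant on a block.

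\begin{prop}[\cite{K,CR,BK}]\label{prop:branch}
Let $D$ be a self-dual graded simple module of weight $w$, and put $\varepsilon=\varepsilon_i(D)$, $\varphi=\varphi_i(D)$.
\begin{enumerate}
\item The modules $D_0=\Res_i^{(\varepsilon)}D$ and $\Ind_i^{(\varphi)}D$ are simple, and each determines $D$ within its block. The weight of $D_0$ is $w-\varepsilon\varphi$.
\item The head of $N=\Ind_i^{(\varepsilon)}D_0$ is a shift of $D$, and $[N:D]_v$ is the balanced quantum binomial coefficient $\binom{\varepsilon+\varphi}{\varepsilon}_v$. All other composition factors of $N$ have $\varepsilon_i<\varepsilon$.
\end{enumerate}
\end{prop}

\subsection{Lusztig's algebra}\label{sub:f}
For vertices $a,b$ of a graph let $a\cdot b$ be $2$, $-1$ or $0$ according as they are equal, adjacent or neither. For two words in the vertices put
$$\{\omega,\omega'\}=\sum t^{-\sum a\cdot b}.$$
The outer sum is over the bijections matching each letter of $\omega$ with an equal letter of $\omega'$, and the inner sum is over the pairs of letters whose order is reversed. Lusztig's algebra $\mathbf f$ is the free $\Q(t)$-algebra on the vertices modulo the radical of this form \cite[Chapter 1]{L}. In $\mathbf f$, non-adjacent letters commute and adjacent letters satisfy the Serre relation
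\begin{equation}\label{eq:serre}
[2]_t\,aba=a^2b+ba^2.
\end{equation}
For $X$ homogeneous of multidegree $|X|$ put $\ad_a(X)=aX-t^{-a\cdot|X|}Xa$. This is the adjoint action, so the operators $\ad_a$ satisfy the same relations.

Define $\partial_b,\partial_b'$ by $\{X,Yb\}=\{\partial_bX,Y\}$ and $\{X,bY\}=\{\partial'_bX,Y\}$. The Leibniz rules for these twisted derivations give
\begin{gather}
\partial_bX=0\ \Longrightarrow\ \partial_b\ad_a(X)=0,\label{eq:d1}\\
\partial'_b\ad_a(X)=\delta_{ab}(1-t^{-2a\cdot|X|})X+t^{-a\cdot b}\ad_a(\partial'_bX).\label{eq:d2}
\end{gather}

\section{Loadings on the abacus}\label{sec:load}

\subsection{Frames and loadings}
We will need to add runners to an abacus, so we allow real positions. A \emph{frame} is a finite non-empty set $R\subset\R$ whose elements are distinct modulo $e$. Its runners are the sets $r+e\Z$ for $r\in R$, and its \emph{vacuum} $\kappa_R$ has beads at $r-e,r-2e,\ldots$.

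For a display $\nu$ and a position $k$ on a runner, let $u_k\nu$ be the result of pushing a bead from $k-e$ to $k$, or zero if that is impossible. Let $\eta_k(\nu)\in\{-1,0,1\}$ be the number of beads at $k-e$ minus the number at $k$.

Let $\Lambda(R,w)$ be the set of non-zero displays $\lambda=u_{p_w}\cdots u_{p_1}\kappa_R$. The increasing rearrangement $\bp(\lambda)$ of $(p_1,\ldots,p_w)$ depends only on $\lambda$, and determines it. Its entries are at most $\max R+e(w-1)$. Write $\lambda\leq\nu$ if $\bp(\lambda)\leq\bp(\nu)$ in every coordinate. If $R$ consists of the first empty positions on the runners of an $e$-core, then $\Lambda(R,w)$ is the block of weight $w$ with that core, and we call $R$ the \emph{frame of the block}.

Consider the following hyperplanes in $\R^w$, for $j\neq k$ and $r\in R$. The hyperplanes $x_j=r$ and $x_j=x_k+e$ are given multiplicity $1$, and the hyperplanes $x_j=x_k$ multiplicity $-2$. A \emph{loading} is a point on none of them. For loadings $\bx,\by$, let $\deg(\bx,\by)$ be the total multiplicity of the hyperplanes separating them. A loading is \emph{remote} if some coordinate exceeds $\max R+ew$.

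\subsection{The class of a loading}
Let $V=\C^w$, $\mathbf G=GL(V)$ and $E=\operatorname{End}(V)\oplus V^R$. Take a loading with $x_1<\cdots<x_w$. For a complete flag $V_\bullet$ and $a\in\R$, write $V_{<a}=V_j$ where $j=\#\{k:x_k<a\}$. Define
$$E_\bx=\{(V_\bullet,X,(\phi_r)):\ XV_j\subseteq V_{<x_j-e}\text{ for all }j,\ \ \phi_r\in V_{<r}\text{ for all }r\}.$$
This is a vector bundle over the flag variety, and it is projective over $E$. Let $\mathcal S_\bx$ be the direct image on $E$ of the constant sheaf $\C[\dim E_\bx]$. For a general loading, first sort the coordinates. By the decomposition theorem \cite{BBD}, $\mathcal S_\bx$ is a sum of shifted simple $\mathbf G$-equivariant perverse sheaves.

Let $K$ be the $\Q(t)$-space with basis all the simple $\mathbf G$-equivariant perverse sheaves $P$ on $E$. Extend the bar involution to $K$ by fixing each $P$. Let $[\bx]=\sum_Pa_P(t)P$ record the shifts occurring in $\mathcal S_\bx$. Define a symmetric bilinear form on $K$, with values in $\Q((t))$, by
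$$\langle P,Q\rangle=\tfrac12\sum_k\big(\dim\Ext^k_{\mathbf G}(P,Q)+\dim\Ext^k_{\mathbf G}(Q,P)\big)t^k\ \in\ \delta_{PQ}+t\,\Q_{\geq0}[[t]].$$
The form is \emph{definite} in the following sense. If $\xi\neq0$ has coefficients in $\Q((t))$ and lowest term $t^k\sum b_PP$, then $\langle\xi,\xi\rangle$ has lowest term $t^{2k}\sum b_P^2$.

\begin{lem}\label{lem:sheaf}
Let $\bx$ and $\by$ be loadings.
\begin{enumerate}
\item $\langle[\bx],[\by]\rangle=(1-t^2)^{-w}\sum_{\sigma\in\Sigma_w}t^{\deg(\bx,\sigma\by)}$.
\item The coefficients $a_P\in\N[t,t^{-1}]$ of $[\bx]$ are bar-invariant, and $\sum_Pa_P(1)\leq w!$.
\end{enumerate}
\end{lem}

\begin{proof}
Bar-invariance follows from the relative hard Lefschetz theorem. For the rest we use the usual convolution computation (\cite[8.6]{CG}; compare \cite{W1}). The space $\Ext^k_{\mathbf G}(\mathcal S_\bx,\mathcal S_\by)$ is the equivariant Borel--Moore homology of $E_\bx\times_EE_\by$ in degree $\dim E_\bx+\dim E_\by-k$.

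Stratify this fibre product by the relative position $\sigma$ of the two flags. The stratum for $\sigma$ is a vector bundle over an orbit of pairs of flags. Over a pair of coordinate flags its fibre is $A\cap B$, where $A,B\subseteq E$ are the coordinate subspaces given by the fibres of $E_\bx$ and $E_\by$. The stratum therefore contributes a free module of rank one over the polynomial ring $H=H^*_{\mathbf G}(E_\by)$, which has $w$ generators of degree 2. The generator of this module has degree
$$\dim A+\dim B-2\dim(A\cap B)-2\operatorname{length}(\sigma)=\deg(\bx,\sigma\by).$$
These degrees all have the same parity, so the long exact sequences split. Thus $\Ext^*_{\mathbf G}(\mathcal S_\bx,\mathcal S_\by)$ is a free $H$-module of rank $w!$, and (1) follows.

Now take $\by=\bx$. Decomposing the first argument writes this free module as a direct sum of $\sum a_P(1)$ non-zero $H$-modules. Each has positive rank, which proves (2).
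\end{proof}

\subsection{Standard classes}
Let $\mathbf f$ be Lusztig's algebra for the graph with vertices $u_a$ ($a\in\R$) and $\theta_r$ ($r\in R$), in which $u_a$ is joined to $u_{a+e}$ and $\theta_r$ to $u_r$.

Fix $\bp\in\R^w$. For a loading $\bz$, place the letter $u_{p_j}$ at $z_j-p_j$ and every $\theta_r$ at $0$. Reading from left to right gives a word $\omega_\bp(\bz)\in\mathbf f$; letters in the same place commute. As $\bx$ runs over the loadings near $\bp$, the words $\omega_\bp(\bx)$ span a homogeneous component of $\mathbf f$.

\begin{lem}\label{lem:local}
The rule $\omega_\bp(\bx)\mapsto[\bx]$, for $\bx$ near $\bp$, defines a linear map $X\mapsto[X]$ on this component. For any loading $\by$,
\begin{equation}\label{eq:local}
\langle[X],[\by]\rangle=(1-t^2)^{-w}\sum_\bz t^{n(\bz)}\{X,\omega_\bp(\bz)\}.
\end{equation}
Here $\bz$ runs over the permutations of $\by$ modulo the stabiliser of $\bp$, and $n(\bz)$ is the total multiplicity of the hyperplanes strictly separating $\bp$ from $\bz$.
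\end{lem}

\begin{proof}
Let $\sigma$ fix $\bp$. The hyperplanes that miss $\bp$ contribute $n(\sigma\bz)=n(\bz)$ to $\deg(\bx,\sigma\bz)$. The hyperplanes through $\bp$ correspond to the pairs $a,b$ of equal or adjacent letters, and have multiplicity $-a\cdot b$. Such a hyperplane separates $\bx$ from $\sigma\bz$ exactly when the pair changes order. So Lemma \ref{lem:sheaf}(1) gives \eqref{eq:local} for $X=\omega_\bp(\bx)$.

If a combination of these words vanishes in $\mathbf f$, then the same combination of classes is orthogonal to every $[\by]$. It is therefore orthogonal to itself, and so is zero.
\end{proof}

The displays on one runner form a basis of a fundamental module for $U_t(\mathfrak{sl}_\infty)$, with the $u_k$ as lowering operators. The annihilator of the vacuum is generated by $u_r^2$ and the $u_k$ with $k\neq r$. By \eqref{eq:serre}, the corresponding adjoint operators kill $\theta_r$. So there are elements $X_\nu\in\mathbf f$ such that $X_{\kappa_R}=\prod_r\theta_r$ and
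\begin{equation}\label{eq:X}
X_{u_k\nu}=\ad_{u_k}(X_\nu)=u_kX_\nu-t^{\eta_k(\nu)}X_\nu u_k
\end{equation}
for every position $k$ on a runner, with the convention $X_0=0$.

Put $\Delta_\lambda=[X_\lambda]$. Since $\eta_k(\nu)=1$ whenever $u_k\nu\neq0$, expanding the $w$ commutators gives
\begin{equation}\label{eq:cube}
\Delta_\lambda=\sum_{J\subseteq\{1,\ldots,w\}}(-t)^{|J|}\,[\bx_J].
\end{equation}
Here $\bx_J$ is a loading near $\bp(\lambda)$, whose $j$th coordinate exceeds that of $\bp(\lambda)$ exactly when $j\in J$.

\begin{lem}\label{lem:orth}
Let $\lambda\in\Lambda(R,w)$.
\begin{enumerate}
\item $\langle\Delta_\lambda,[\by]\rangle=0$ unless some permutation of $\by$ is at most $\bp(\lambda)$ in every coordinate. In particular it is zero for remote $\by$.
\item The classes $\Delta_\lambda$ are orthonormal.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\bp=\bp(\lambda)$. If $z_j>p_j$ for some $j$, then $\omega_\bp(\bz)$ ends in a letter $u_k$. By \eqref{eq:d1} we have $\partial_{u_k}X_\lambda=0$, so \eqref{eq:local} gives (1).

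By (1) and \eqref{eq:cube}, $\langle\Delta_\lambda,\Delta_\mu\rangle\neq0$ forces $\mu\leq\lambda$. By symmetry it forces $\mu=\lambda$. In that case only loadings $\bz$ near $\bp$ contribute to \eqref{eq:local}, so
$$\langle\Delta_\lambda,\Delta_\lambda\rangle=(1-t^2)^{-w}\{X_\lambda,X_\lambda\}.$$
Write $\lambda=u_k\nu$. By \eqref{eq:d2}, $\partial'_{u_k}X_\nu$ lies in the span of the elements $X_\tau$. A display $\tau$ of its multidegree would have $\eta_k(\tau)=3$, so $\partial'_{u_k}X_\nu=0$. Now \eqref{eq:d1} and \eqref{eq:d2} give
$$\{X_\lambda,X_\lambda\}=\{X_\lambda,u_kX_\nu\}=(1-t^2)\{X_\nu,X_\nu\},$$
and (2) follows by induction on $w$.
\end{proof}

\subsection{Sliding a loading}
Call a finite set $\bx\subset\R$ \emph{free} if its points lie on no runner and are distinct modulo $e$. For a display $\nu$ put $[\nu;\bx]=[X_\nu\prod_{x\in\bx}u_x]$. After a small perturbation, the class of any loading has the form $[\kappa_R;\bx]$.

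The class $[\nu;\bx]$ is constant as $\bx$ moves through free sets. When one point crosses a runner position $k$, from $k^-$ just below it to $k^+$ just above it, \eqref{eq:X} gives
\begin{equation}\label{eq:slide}
[\nu;\bx\cup k^-]=[u_k\nu;\bx]+t^{\eta_k(\nu)}[\nu;\bx\cup k^+].
\end{equation}
Slide all the free points far to the right, applying \eqref{eq:slide} at each crossing. This expresses $[\nu;\bx]$ as $\sum_\lambda m_\lambda\Delta_\lambda$ plus a combination of classes of remote loadings, with $m_\lambda\in\Z[t,t^{-1}]$. By Lemma \ref{lem:orth}, $m_\lambda=\langle\Delta_\lambda,[\nu;\bx]\rangle$. Define
$$M(\nu;\bx)=\sum_\lambda m_\lambda\,\lambda,\qquad M(\bx)=M(\kappa_R;\bx).$$
These vectors satisfy \eqref{eq:slide}. We have $M(\nu;\emptyset)=\nu$, and $M(\nu;\bx)=0$ when $\bx$ has a sufficiently large point.

Let $\mathcal F(R,w)$ be the $\Q(t)$-space with basis $\Lambda(R,w)$. We have shown that $\lambda\mapsto\Delta_\lambda$ identifies it with the span of all classes of loadings modulo the span of the remote ones. Both spans are stable under the bar involution. Hence $\mathcal F(R,w)$ has a bar involution fixing every $M(\bx)$.

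In \eqref{eq:cube}, Lemma \ref{lem:orth} shows that $M(\bx_\emptyset)-\lambda$ and the $M(\bx_J)$ with $J\neq\emptyset$ involve only displays $\nu>\lambda$. So the involution is unitriangular over $\Z[t,t^{-1}]$. By \cite[24.2.1]{L} there are unique bar-invariant vectors $L_\mu\in\mu+\sum_{\nu}t\Z[t]\nu$, and $L_\mu-\mu$ involves only displays $\nu>\mu$. Write
\begin{equation}\label{eq:dtilde}
\lambda=\sum_\mu\tilde d_{\lambda\mu}(t)L_\mu.
\end{equation}

\vskip .1in
\noindent\textbf{Example.} Let $e=2$ and $R=\{1,2\}$, the frame of the empty core. Sliding gives $M(0.5,\,1.6)=(2,2)+t\,(3,1)+(1+t^2)(4)$. We have
$$G(4)=(4)+v(3,1)+v(2,1^2)+v^2(1^4),\qquad G(3,1)=(3,1)+v(2,2)+v^2(2,1^2).$$
Since $t=-v$, the pairings of $M(0.5,\,1.6)$ with these vectors are $1$ and $0$. The next section shows that such pairings are always bar-invariant.

\section{Loadings and $v$-decomposition numbers}\label{sec:dec}

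\subsection{Restricting a loading}
In this subsection all frames are frames of blocks, so displays are partitions. Fix $i$, and let $g$ be the transpose of $f_i$. It affects only runners $i$ and $i+1$. We say that positions $i+ce$ and $i+1+ce$ form row $c$.

Let $W$ and $W'$ be spanned by the bead arrangements on these two runners. Each is the sum of the fundamental modules for $U=U_t(\mathfrak{sl}_\infty)$, and its highest weight vectors are the vacua. The generator $\sF_c$ moves a bead from row $c-1$ to row $c$, and $\sE_c$ moves it back. On tensor products we use the coproduct
$$\sF_c\mapsto\sF_c\otimes1+t^{\eta}\otimes\sF_c,\qquad \sE_c\mapsto1\otimes\sE_c+\sE_c\otimes t^{-\eta},$$
where $\eta$ is the weight for the $c$th copy of $\mathfrak{sl}_2$. We regard $U^-$ as the Verma module of highest weight zero.

Let $\psi$ be the semilinear involution fixing the bead arrangements in $W$ and $W'$, and the monomials in $U^-$. It extends to tensor products as $\Theta\circ(\psi\otimes\psi)$, where $\Theta$ is the quasi-$R$-matrix \cite[4.1, 4.2, 27.3]{L}. The extension commutes with $\sE_c$ and $\sF_c$ and does not depend on the bracketing. If $\alpha$ is a vacuum then $\psi(\alpha\otimes\xi)=\alpha\otimes\psi(\xi)$. The next lemma is a case of quantum skew Howe duality.

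\begin{lem}\label{lem:howe}
On $W\otimes W'$, the operator $g$ commutes with $U$ and with $\psi$.
\end{lem}

\begin{proof}
The terms of $g$ that move a bead outside rows $c-1$ and $c$ commute with $\sE_c$ and $\sF_c$, so consider only these two rows. Write $(A|B)$ for their contents, with $l$ and $r$ denoting beads on runners $i$ and $i+1$. Two cancellations are needed. First,
$$\sF_c(lr|\emptyset)=\sE_c(\emptyset|lr)=(r|l)+t\,(l|r),$$
and $g$ sends this to $(v+t)(l|l)=0$. Second, $g(r|r)=v^{-1}(l|r)+(r|l)$, and applying $\sE_c$ or $\sF_c$ produces the factor $v^{-1}+t^{-1}=0$. In every other case the two composites are both zero or are the same single term.

It follows that the vectors on which $g\psi=\psi g$ form a $U$-submodule. Fix a fundamental summand in each of $W$ and $W'$, and number the rows so that the vacuum $\alpha$ of the first occupies the rows $\leq0$. For large $n$, let $\beta_n$ be the arrangement in the second summand that has beads in rows $1,\ldots,n$ and all its other beads pushed up. Every arrangement in that summand is obtained from some $\beta_n$ by raising operators. Hence the $\psi$-fixed vectors $\alpha\otimes\beta_n$ generate the tensor product of the two summands, and it suffices to show that $\psi$ fixes $g(\alpha\otimes\beta_n)$.

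Let $\xi_j$ be obtained from $\alpha\otimes\beta_n$ by moving the bead in row $j$ to runner $i$, and put $\xi_0=0$. Then
$$g(\alpha\otimes\beta_n)=\sum_{j=1}^n(-t)^{j-n}\xi_j=\sum_{j=1}^n(-1)^{n-j}[n-j+1]_t\,(\xi_j+t\xi_{j-1}).$$
Moreover $\xi_j+t\xi_{j-1}=\sF_j\cdots\sF_2(\alpha^+\otimes\beta)$, where $\alpha^+$ is the vacuum occupying the rows $\leq1$ and $\beta$ is $\beta_n$ without its bead in row $j$. These vectors are fixed by $\psi$, as required.
\end{proof}

\begin{lem}\label{lem:res}
Each $gM(\bx)$ is a combination of vectors $M(\by)$ with bar-invariant coefficients.
\end{lem}

\begin{proof}
Suppose first that a free set $\bx$ has no point in $(i,i+1)+e\Z$. We can slide its points to the right, keeping them distinct modulo $e$, so that they cross runners $i$ and $i+1$ one at a time. By \eqref{eq:slide}, such a crossing in row $c$ either applies $\sF_c$ to $W\otimes W'$ and deletes the point, or applies $t^\eta\otimes t^\eta$ and keeps it. Both operators commute with $g$ by Lemma \ref{lem:howe}, and so do those attached to the other runners. Therefore
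\begin{equation}\label{eq:comm}
gM(\nu;\bx)=M(g\nu;\bx)\quad\text{for all }\nu.
\end{equation}

In general write $\bx=\bx'\cup\bx''$, where $\bx''$ consists of the points in $(i,i+1)+e\Z$. Given a monomial $\sF_{c_1}\cdots\sF_{c_n}$ and a short interval, we represent the monomial by the points $a_j+c_je$, where $a_1<\cdots<a_n$ lie in the interval. Define a linear map $\Psi$ on $W\otimes W'\otimes U^-$ by
$$\Psi(\beta\otimes\beta'\otimes Y)=M(\nu;\bx'\cup\by).$$
Here $\nu$ is obtained from $\kappa_R$ by putting $\beta$ and $\beta'$ on runners $i$ and $i+1$, and $\by$ represents the monomial $Y$ just to the right of $i+1$. We use only those summands of $W\otimes W'$ for which $\nu$ is the display of a partition. The map is well defined on $U^-$ by Lemma \ref{lem:local}, and \eqref{eq:comm} gives $g\Psi=\Psi(g\otimes1)$.

Consider the vectors
\begin{equation}\label{eq:BS}
Y_0\big(\alpha\otimes Y_1(\alpha'\otimes Y_2)\big),
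\end{equation}
with $\alpha,\alpha'$ vacua and $Y_0,Y_1,Y_2$ monomials. They are fixed by $\psi$ and span the tensor product. So every $\psi$-fixed vector is a combination of them with bar-invariant coefficients.

Comparing \eqref{eq:slide} with the coproduct shows that $\Psi$ sends \eqref{eq:BS} to a vector $M(\by)$. The loading $\by$ consists of $\bx'$ together with $Y_0$, $Y_1$ and $Y_2$, represented just left of $i$, between $i$ and $i+1$, and just right of $i+1$. In particular $M(\bx)=\Psi(\xi)$ for a vector $\xi$ of the form \eqref{eq:BS} with $Y_0=Y_2=1$. By Lemma \ref{lem:howe}, $g\otimes1$ commutes with $\psi$. So $(g\otimes1)\xi$ is $\psi$-fixed, and applying $\Psi$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:match}
For the frame of a block and $e$-regular $\mu$ we have $d_{\lambda\mu}(v)=\tilde d_{\lambda\mu}(t)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:res} and induction on $n$, each $(M(\bx),f_{i_n}\cdots f_{i_1}\emptyset)$ is bar-invariant. The vector $L_\nu$ is a combination of the $M(\bx)$ with bar-invariant coefficients, so $(L_\nu,G(\mu))$ is bar-invariant. It lies in $\delta_{\nu\mu}+v\Z[v]$, and hence equals $\delta_{\nu\mu}$. Now pair \eqref{eq:dtilde} with $G(\mu)$.
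\end{proof}

\subsection{Decomposition numbers as multiplicities of sheaves}
For $\xi\in K$ let $h(\xi)$ be the coefficient of $t^2$ in $\langle\xi,\xi\rangle$. Thus $h(P)=\dim\Ext^2_{\mathbf G}(P,P)$.

\begin{thm}\label{thm:model}
Let $R$ be the frame of a block of weight $w\geq1$. Form a frame $R^+$ by adding $w^2+3$ points larger than $\max R+ew$. Working with $R^+$, there are distinct simple sheaves $P_\mu$, indexed by the partitions in the block, such that the following hold for each $\lambda$ in the block.
\begin{enumerate}
\item For $e$-regular $\mu$, the coefficient of $P_\mu$ in $\Delta_\lambda$ is $\pm d_{\lambda\mu}(v)$.
\item The sheaf $P_\lambda$ occurs in the class of a loading, and the coefficient of $v$ in $\ell_\lambda(v)$ is at most $h(P_\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
Call the elements of $\Lambda(R,w)\subseteq\Lambda(R^+,w)$ \emph{old}, and consider the projection $\mathcal F(R^+,w)\to\mathcal F(R,w)$ that kills the others. A point crossing an added runner in its vacuum state picks up the factor 1, except at an added point of the frame. By then it is too large to contribute to an old display. So the projection takes $M(\bx)$ to $M(\bx)$, and commutes with the bar involutions. It therefore takes $L_\mu$ to $L_\mu$ for old $\mu$, and to zero otherwise. Hence $\tilde d_{\lambda\mu}$ is the same for $R$ and $R^+$ when $\lambda$ and $\mu$ are old. From now on we use $R^+$.

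The $\Delta_\nu$ are orthonormal and have coefficients in $\Z[t,t^{-1}]$. By definiteness, $\Delta_\nu\in\pm P_\nu+\sum_Pt\Z[t]P$ for distinct simple sheaves $P_\nu$. By \eqref{eq:cube}, each $P_\nu$ occurs in the class of a loading.

Call $P$ remote if it occurs in the class of a remote loading, and let $K_0\subseteq K$ be the span of the remote $P$. The map $\mathcal F(R^+,w)\to K/K_0$ given by $\nu\mapsto\Delta_\nu$ takes $M(\bx)$ to $[\bx]$, so it commutes with the bar involutions. The image of $L_\mu$ is bar-invariant and congruent to $\pm P_\mu$ modulo $t$, so it equals the image of $\pm P_\mu$. Thus
\begin{equation}\label{eq:expand}
\Delta_\lambda\equiv\sum_\mu\pm\tilde d_{\lambda\mu}(t)P_\mu\pmod{K_0}.
\end{equation}

Let $\nu$ be old, let $\bx$ be near $\bp(\nu)$, and let $\by$ be remote. Each added point of the frame gives a hyperplane separating $\bx$ from $\sigma\by$. So $\deg(\bx,\sigma\by)\geq w^2+3-2\binom w2\geq3$ for all $\sigma$. A sheaf $P$ occurring in $[\by]$ does so with some power $t^k$, $k\leq0$, and all the coefficients involved are non-negative. Hence $\langle[\bx],P\rangle$ is divisible by $t^3$, and \eqref{eq:cube} gives
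\begin{equation}\label{eq:small}
\langle\Delta_\nu,P\rangle\in t^3\Q[[t]]\qquad(\nu\text{ old},\ P\text{ remote}).
\end{equation}
In particular $P_\nu$ is not remote. Now (1) follows from \eqref{eq:expand} and Proposition \ref{prop:match}.

For (2), write $L_\lambda=\lambda+\sum_{\nu\neq\lambda}b_\nu\nu$, so that $b_\nu\equiv-\tilde d_{\lambda\nu}\pmod{t^2}$. Then $\pm P_\lambda$ differs from $\Delta_\lambda+\sum b_\nu\Delta_\nu$ by a $\Z[t]$-combination of remote sheaves. By \eqref{eq:small}, modulo $t^3$ we have $\langle\Delta_\lambda,P_\lambda\rangle\equiv\pm1$, and $\langle\Delta_\nu,P_\lambda\rangle\equiv\pm b_\nu$ for old $\nu\neq\lambda$. The series
$$\langle P_\lambda,P_\lambda\rangle-\sum_{\nu\text{ old}}\langle\Delta_\nu,P_\lambda\rangle^2$$
is the norm of the component of $P_\lambda$ orthogonal to the old $\Delta_\nu$. Its constant term is zero, so by definiteness its coefficient of $t^2$ is non-negative. Therefore $h(P_\lambda)$ is at least the sum over old $\nu$ of the squares of the linear coefficients of $\tilde d_{\lambda\nu}$. These coefficients are integers, and (2) follows from Proposition \ref{prop:match}.
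\end{proof}

\section{Loewy lengths and radical layers}\label{sec:loewy}

In this section $e=p$. In a James block we have $c_{\lambda\mu}(v)\in\delta_{\lambda\mu}+v\N[v]$. So the basic algebra of the block is non-negatively graded, and its radical is the part of positive degree. The bound on Loewy lengths follows quickly.

\begin{prop}\label{prop:LL}
A Specht module $S^\lambda$ in a James block of weight $w$ has Loewy length at most $w+1$. If equality holds then $\lambda$ is $p$-regular and $p$-restricted.
\end{prop}

\begin{proof}
Over the basic algebra, $S^\lambda$ has graded dimension $\ell_\lambda(v)$, and the radical raises degrees. Apply the remarks following \eqref{eq:sym}.
\end{proof}

\begin{lem}\label{lem:heart}
Let $D$ and $D'$ be simple modules in a block of weight at least 3. If $[P(D):D']=1$ then $\Ext^1(D,D')=0$.
\end{lem}

\begin{proof}
The diagonal Cartan numbers of the block are at least 2, so $D'\not\cong D$. Suppose that the $\Ext$ group is non-zero. Then $D'$ is a quotient of the heart of $P(D)$. The heart is self-dual, so $D'$ is also a submodule. Since it occurs only once, it is a direct summand. By Proposition \ref{prop:ext}(3) the heart is $D'$. In the same way the heart of $P(D')$ is $D$. So the block has just two projective indecomposable modules, both uniserial, and it has finite representation type. This is impossible, since its defect group is not cyclic.
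\end{proof}

\begin{cor}\label{cor:mull}
If $\lambda$ is $p$-regular, $p$-restricted and of weight at least 3, then $\Ext^1(D^\lambda,D^{m(\lambda')})=0$.
\end{cor}

\begin{proof}
Twisting by the sign gives $[S^\nu:D^{m(\lambda')}]=[S^{\nu'}:D^{\lambda'}]$. This vanishes unless $\nu\unrhd\lambda$, while $[S^\nu:D^\lambda]$ vanishes unless $\nu\unlhd\lambda$. So the Cartan number of the two modules is 1.
\end{proof}

A non-split graded extension with head $D$ and socle $D'\langle k\rangle$, where $D$ and $D'$ are self-dual, will be said to have degree $k$.

\begin{prop}\label{prop:deg1}
In a block of weight 3, every non-split graded extension of simple modules has degree 1. So the basic algebra is generated in degrees 0 and 1.
\end{prop}

\begin{proof}
Suppose that $D$ extends $D'$. By Propositions \ref{prop:graded} and \ref{prop:ext}(2), their Cartan number is $av+bv^3+av^5$. If $a>0$ then there is an extension of degree 1, and by Proposition \ref{prop:ext}(1) there is no other. So an extension of degree other than 1 has degree 3, and forces $a=0$.

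We show by induction on $n$ that no block of weight at most 3 has an extension of degree 3. In weights 0 and 1 the Cartan numbers have degree at most 2. In weight 2 their coefficients of $v$ and $v^3$ agree, and Proposition \ref{prop:ext}(1) applies again. So suppose that $D$ and $D'$ have weight 3, Cartan number $bv^3$, and an extension of degree 3.

Dualising if necessary, choose $i$ with $\varepsilon=\varepsilon_i(D)\geq\varepsilon_i(D')$ and $\varepsilon>0$. Let $\varphi$, $D_0$ and $N$ be as in Proposition \ref{prop:branch}. The head of $N$ is its copy of $D$ of lowest degree, namely $D\langle-\varepsilon\varphi\rangle$. This fixes the shift in the adjunction, so that for graded extensions
\begin{equation}\label{eq:adj}
\Ext^1(N,D'\langle3-\varepsilon\varphi\rangle)\cong\Ext^1(D_0,\Res_i^{(\varepsilon)}D'\langle3\rangle).
\end{equation}

\vskip .1in
\noindent\textbf{Case 1.} $\varepsilon_i(D')=\varepsilon$. Then $D'$ is not a composition factor of $N$, so the extension remains non-split when pulled back to $N$. By \eqref{eq:adj}, the simple modules $D_0$ and $\Res_i^{(\varepsilon)}D'$ have an extension of degree 3. This contradicts the inductive hypothesis.

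\vskip .1in
\noindent\textbf{Case 2.} $\varepsilon_i(D')<\varepsilon$. Then \eqref{eq:adj} is zero, so the extension is a quotient of $N$, up to shift. Now $N$ is a quotient of $P(D)\langle-\varepsilon\varphi\rangle$, in which $D'$ occurs only in degree $3-\varepsilon\varphi$. Since $N$ is self-dual, $\varepsilon\varphi=3$. Hence $D_0$ is a projective Specht module whose partition has four addable $i$-nodes, and $N=P(D)\langle-3\rangle$.

Put $\tilde N=\Ind_i^{(4-\varepsilon)}D_0$. Let $T$ be $\Ind_i^{(2)}$ if $\varepsilon=1$, and $\Res_i^{(2)}$ if $\varepsilon=3$. The $U_v(\mathfrak{sl}_2)$ relations give $[TN]=[3]_v[\tilde N]$. By Proposition \ref{prop:branch}, $T$ takes the distinct composition factors of $N$ other than $D$ to distinct simple modules. Writing $q(v)=[\tilde N:TD']_v$, we obtain
$$[3]_v\,q(v)=b+[4]_v\,[TD:TD']_v.$$
The module $\tilde N$ is self-dual, projective and indecomposable of weight 3. So the even part of $q$ is $q_0+q_2(v^2+v^{-2})$, and it satisfies a congruence $[3]_v(q_0+q_2(v^2+v^{-2}))\equiv b$ modulo $[4]_v$. Setting $v^4=-1$ gives $q_0=b$, and setting $v^2=-1$ then gives $q_2=b$.

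Finally, $\tilde N$ has four Specht factors, so $q(1)\leq4$ by Proposition \ref{prop:james}. Thus $3b\leq4$ and $b=1$, contradicting Lemma \ref{lem:heart}.
\end{proof}

\begin{thm}\label{thm:loewy}
Let $\lambda$ lie in any weight 3 block of $F\Sigma_n$.
\begin{enumerate}
\item If $\lambda$ is $p$-regular, then $\rad^kS^\lambda/\rad^{k+1}S^\lambda$ is the direct sum of the $D^\mu$ with $d_{\lambda\mu}(v)=v^k$.
\item $S^\lambda$ has Loewy length at most 4, with equality if and only if $\lambda$ is $p$-regular and $p$-restricted.
\item If $\lambda$ and $\mu$ are $p$-regular and $\lambda$ does not strictly dominate $\mu$, then
$$\Ext^1_{\Sigma_n}(D^\lambda,D^\mu)\cong\Hom_{\Sigma_n}(\rad S^\lambda,D^\mu).$$
\end{enumerate}
\end{thm}

\begin{proof}
For $p$-regular $\lambda$, the module $S^\lambda$ is generated in degree 0 over the basic algebra. By Proposition \ref{prop:deg1}, $\rad^kS^\lambda$ is its part of degree at least $k$. Each non-zero $d_{\lambda\mu}(v)$ is a power of $v$ by Proposition \ref{prop:james}, so (1) holds. If $\lambda$ is also $p$-restricted then $v^3$ occurs, and with Proposition \ref{prop:LL} this gives (2).

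For (3), Proposition \ref{prop:deg1} shows that $\dim\Ext^1(D^\lambda,D^\mu)$ is the coefficient of $v$ in $c_{\lambda\mu}(v)$. This equals the coefficient of $v$ in $d_{\lambda\mu}(v)+d_{\mu\lambda}(v)$. The second term contributes nothing by Proposition \ref{prop:LLT}(2). Now apply (1).
\end{proof}

\section{Bounds on the composition lengths}\label{sec:comp}

We return to arbitrary $e\geq2$.

\subsection{An upper bound in every weight}

\begin{thm}\label{thm:upper}
If $\lambda$ has $e$-weight $w$ then $\ell_\lambda(1)\leq2^ww!$. So a Specht module of weight $w$ has at most $2^ww!$ composition factors, both for a Hecke algebra at a complex root of unity and in a James block of $F\Sigma_n$.
\end{thm}

\begin{proof}
The case $w=0$ is clear. Otherwise, by Theorem \ref{thm:model}(1), $\ell_\lambda(1)$ is at most the sum of the absolute values of the coefficients of all the terms $t^kP$ in $\Delta_\lambda$. There are $2^w$ classes in \eqref{eq:cube}, and each contributes at most $w!$ by Lemma \ref{lem:sheaf}(2).
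\end{proof}

\subsection{The sharp bound in weight 3}
In view of Theorem \ref{thm:model}(2), we estimate $h(P)$.

\begin{lem}\label{lem:six}
Let $w=3$ and let $R$ be any frame. If $P$ occurs in the class of a loading then $h(P)\leq6$.
\end{lem}

\begin{proof}
Let $x_1<x_2<x_3$ be a loading. Let $a$ and $b$ be the numbers of points of $R$ in $(x_1,x_2)$ and in $(x_2,x_3)$. Call a pair $jk$ \emph{distant} if $x_k-x_j>e$. Put $s=t^2$. Lemma \ref{lem:sheaf}(1) gives the following values of $Q=(1-s)^3\langle[\bx],[\bx]\rangle$.
$$
\begin{array}{c|c|l}
\text{type}&\text{distant pairs}&Q\\ \hline
\mathrm{I}(a,b)&\text{none}&1+s^{a-1}+s^{b-1}+2s^{a+b-2}+s^{a+b-3}\\
\mathrm{II}(a,b)&13&1+s^{a}+s^{b}+2s^{a+b-1}+s^{a+b-2}\\
\mathrm{III}(a,b)&13,\ 23&1+s^{a-1}+s^{b+1}+2s^{a+b}+s^{a+b-1}\\
\mathrm{IV}(a,b)&12,\ 13,\ 23&1+s^{a}+s^{b}+3s^{a+b}
\end{array}
$$
The remaining type, with distant pairs $12$ and $13$, is the mirror image of III. Each argument below has a mirror image, in which the pair $x_2,x_3$ takes the place of $x_1,x_2$. We therefore work up to this symmetry.

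We use the following observation. Suppose that $\xi\in K$ has bar-invariant coefficients in $\N[t,t^{-1}]$ and that $\langle\xi,\xi\rangle\in\Q[[t]]$. Then the coefficients of $\xi$ are constants, and $h(P)\leq h(\xi)$ for each $P$ occurring in $\xi$.

In types $\mathrm I(1,b)$, $\mathrm{II}(0,b)$ and $\mathrm{III}(1,b)$, exactly one point of $R\cup\{x_3-e\}$ lies between $x_1$ and $x_2$. Moving $x_1$ and $x_2$ close to that point does not change $[\bx]$. By Lemma \ref{lem:local} and \eqref{eq:serre}, $[2]_t[\bx]$ is then a sum of two classes of type $\mathrm I(0,\ast)$ or $\mathrm{III}(0,\ast)$. So these types give no new sheaves, and four cases remain.

\vskip .1in
\noindent\textbf{Case 1.} Type I with $a,b\geq2$; type II with $a,b\geq1$ and $a+b\geq3$; type III with $a\geq2$; or type IV with $a,b\geq1$. From the table, $Q=1+Q_1s+\cdots$ with $Q_1\leq3$. So $h([\bx])=3+Q_1\leq6$.

\vskip .1in
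\noindent\textbf{Case 2.} Type $\mathrm I(0,b)$ or $\mathrm{III}(0,b)$. The conditions defining $E_\bx$ do not constrain $V_1\subset V_2$. So $E_\bx$ is a $\mathbb P^1$-bundle over the variety obtained by forgetting $V_1$, and $[\bx]=[2]_t\xi$, where $\xi$ has bar-invariant coefficients in $\N[t,t^{-1}]$. From the table,
$$\langle\xi,\xi\rangle=\frac{1+s^{c}+s^{c+1}}{(1-s)^2(1-s^2)},$$
where $c=b-2$ in type I and $c=b$ in type III. If $c\geq0$ then $h(\xi)\leq5$.

In type $\mathrm I(0,0)$ the flag is unconstrained. So $[\bx]=[3]_t[2]_tP_0$, where $P_0$ is the shifted constant sheaf on a subspace of $E$, and $h(P_0)=\dim H^2_{\mathbf G}(\mathrm{pt})=1$. By \eqref{eq:serre}, the word $u_r^2\theta_ru_r$ is a linear combination of $u_r^3\theta_r$ and $\theta_ru_r^3$. So a class of type $\mathrm I(0,1)$ is a combination of two classes of type $\mathrm I(0,0)$.

\vskip .1in
\noindent\textbf{Case 3.} Type $\mathrm{II}(1,1)$. Here $Q=2+4s$, so $[\bx]$ is a sum of two simple sheaves and $h([\bx])=10$. Let $P_0$ be the sheaf of Case 2 for a loading with all three points close to $x_2$. Lemma \ref{lem:sheaf}(1) gives $\langle P_0,[\bx]\rangle=(1-s)^{-3}$. So $P_0$ is one of the two sheaves, and the other has $h=10-2\cdot3+1=5$.

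\vskip .1in
\noindent\textbf{Case 4.} Type $\mathrm{IV}(0,b)$. Here $Q=2+4s^b$. If $b\geq2$ then $h([\bx])=6$.

If $b=1$ then $[\bx]$ is a sum of two simple sheaves and $h([\bx])=10$. Moving $x_1$ close to $x_2$ gives a loading of type $\mathrm{III}(0,1)$. Its class $\xi$ from Case 2 is simple, with $h(\xi)=3$. Lemma \ref{lem:sheaf}(1) gives $\langle\xi,[\bx]\rangle=(1+2s)(1-s)^{-3}$. So $\xi$ is one of the two sheaves, and the other has $h=10-2\cdot5+3=3$.

If $b=0$ then $\mathcal S_\bx$ is the external product of the Springer sheaf of $\mathfrak{gl}_3$ with a constant sheaf. Its equivariant $\Ext$-algebra is $\C[y_1,y_2,y_3]\rtimes\Sigma_3$, with each $y_j$ in degree 2. The summand attached to an irreducible representation $\chi$ has $h=\dim\Hom_{\Sigma_3}(\chi,\chi\otimes\C^3)\leq2$.
\end{proof}

\begin{thm}\label{thm:14}
If $\lambda$ has $e$-weight 3, then $\ell_\lambda(v)$ is at most $1+6v+6v^2+v^3$ in each coefficient. So every Specht module in every weight 3 block of $F\Sigma_n$ has at most 14 composition factors. If it has 14, then its partition is $p$-regular and $p$-restricted, and its radical layers have lengths $1,6,6,1$.
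\end{thm}

\begin{proof}
The coefficient of $v$ is at most 6 by Theorem \ref{thm:model}(2) and Lemma \ref{lem:six}. Applying this to $\lambda'$ and using \eqref{eq:sym} bounds the coefficient of $v^2$. The other two coefficients were found after \eqref{eq:sym}. The statements about $F\Sigma_n$ follow from Proposition \ref{prop:james} and Theorem \ref{thm:loewy}(1).
\end{proof}

The value 14 is attained for every $p\geq5$, by the examples in \cite{R}.

\subsection{A lower bound in every weight}
We extend those examples by using arc diagrams of the kind that appear in \cite{LM,BS}. Catalan numbers arise from such diagrams for Kac modules as well \cite{Mu}.

\begin{thm}\label{thm:lower}
Let $w\geq1$ and $e\geq2w+1$. The partition
$$\lambda=(2w,2w-1,\ldots,w+1,w^{e-2w},w-1,\ldots,2,1)$$
has empty $e$-core and weight $w$, and $\ell_\lambda(1)\geq C_{w+1}$. In particular, if $p\geq2w+1$ then the principal block of $F\Sigma_{wp}$ contains a Specht module with at least $C_{w+1}$ composition factors.
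\end{thm}

\begin{proof}
Consider displays in which every row before two fixed consecutive rows is full and every row after them is empty. Label a runner $\times$, $\vee$, $\wedge$ or $\circ$ according as it has beads in both of these rows, the first only, the second only, or neither. Then $\lambda$ is the word $(\vee\wedge)^w\vee^{e-2w}$. On two adjacent runners the relevant $f_i$ acts by
$$\times\ast\mapsto\ast\times,\qquad \ast\circ\mapsto\circ\ast,\qquad \times\circ\mapsto\vee\wedge+v\,\wedge\vee,$$
where $\ast$ is $\vee$ or $\wedge$.

Let $A$ be a system of $k\leq w$ non-crossing arcs on $e-2w+2k$ points of a line, with no unmatched point under an arc. Label the unmatched points $\vee$, and the ends of each arc either $\vee\wedge$ or $\wedge\vee$. Let $Z_A$ be the sum of the resulting $2^k$ words, with a factor $v$ for each arc labelled $\wedge\vee$.

We claim that $\times^{w-k}Z_A\circ^{w-k}$ is symmetric. For $k=0$ it is a core, so this follows from Proposition \ref{prop:LLT}. For $k>0$, delete an arc joining two adjacent points, together with its ends, to get a system $A^-$. Start from $\times^{w-k+1}Z_{A^-}\circ^{w-k+1}$. Use the first two rules to bring the last $\times$ and the first $\circ$ to the place of the deleted arc, and then apply the third rule. This proves the claim.

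For $k=w$, Proposition \ref{prop:LLT}(1) now gives $Z_A=G(\mu_A)$, where $\mu_A$ labels every arc $\vee\wedge$. Distinct systems give distinct $\mu_A$. Exactly $C_{w+1}$ systems have all their arcs on the first $2w+1$ points: joining the unmatched one of these points to a new last point gives a bijection with the non-crossing perfect matchings of $2w+2$ points. In such a system every arc joins an odd point to an even point, and the unmatched point among the first $2w+1$ is odd. So $\lambda$ occurs in each of these $Z_A$.
\end{proof}

\section{Conclusion and open questions}\label{sec:conc}

We collect our results for symmetric groups in one statement.

\begin{prop}
Let $S^\lambda$ lie in a block of $F\Sigma_n$ of weight $w$.
\begin{enumerate}
\item If $w=3$, then $S^\lambda$ has composition length at most 14 and Loewy length at most 4. The Loewy length is 4 exactly when $\lambda$ is $p$-regular and $p$-restricted.
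\item If $w=3$ and $\lambda$ is $p$-regular, then the radical layers of $S^\lambda$ are given by the $d_{\lambda\mu}(v)$, and the Kleshchev--Sheth formula holds.
\item If $w\geq3$ and $\lambda$ is $p$-regular and $p$-restricted, then the head and the socle of $S^\lambda$ have no non-split extension.
\item If the block is a James block, for instance if $w\leq4$, then $S^\lambda$ has composition length at most $2^ww!$ and Loewy length at most $w+1$.
\item If $p\geq2w+1$, then some Specht module of weight $w$ has composition length at least $C_{w+1}$.
\end{enumerate}
\end{prop}

The largest composition lengths in weights $0,1,2,3$ are therefore the Catalan numbers $1,2,5,14$. We have not been able to decide whether $\ell_{\max}(w)=C_{w+1}$ for $w\geq4$, or even whether $\ell_{\max}(w)$ grows only exponentially. In weight 4 our bounds are $42$ and $384$. The method of Lemma \ref{lem:six} estimates the coefficients of $v$ and $v^{w-1}$ in $\ell_\lambda(v)$, but not those in between.

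Not every block of weight $w<p$ is a James block \cite{Wi}. Theorem \ref{thm:upper} says nothing about the others, and we do not know whether the bound $2^ww!$ holds for them.

\end{document}
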